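\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Two poles and the degree--genus formula]{A $1$-form with two poles
and the\\degree--genus formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a non-singular complex projective plane curve of degree $d$
is connected and has genus $(d-1)(d-2)/2$ by writing down one meromorphic
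$1$-form. Its two poles give the connectedness, and its zeros give the genus.
We also give a short, independent proof of the classification of
global surfaces of section for the Hopf flow, due to Albers, Geiges
and Zehmisch.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{non-singular curve of degree} $d\geq 1$ is the zero set
$C\subset\CP^2$ of a homogeneous polynomial $F(z_0,z_1,z_2)$ of degree $d$
whose gradient $\nabla F$ vanishes at no point of~$C$. By the implicit
function theorem, $C$ is a compact complex manifold of dimension one, and
hence a closed, oriented surface. The degree--genus formula makes two
further assertions:
\begin{enumerate}
\item[(i)] the surface $C$ is connected;
\item[(ii)] its genus $g$ satisfies $2g=(d-2)(d-1)$.
\end{enumerate}

There are many proofs. The Euler characteristic of $C$ can be found from the
Riemann--Hurwitz formula \cite[Chapter~4]{kirw92}, by smoothing a union of
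$d$ lines, or from Chern classes; Golla~\cite[Section~4]{goll25} surveys these
methods. The most economical computation, and the closest to ours, counts the
zeros of the $1$-form $\rmd x/f_y$, where $f(x,y)=F(1,x,y)$;
see~\cite[Section~2.1]{grha78}. Assertion (i) calls for an additional argument.
One deforms $C$ to a model curve, using the connectedness of the space of
non-singular curves and Ehresmann's theorem; or one combines B\'ezout's
theorem with the connectedness of irreducible curves; or one
appeals to the cohomology of~$\CP^2$. Albers, Geiges and
Zehmisch~\cite{agz} take the first route, by way of Bertini's theorem. They then
find the genus either from their classification of surfaces of section for the
Hopf flow, or from a degeneration into a holomorphic building.

Our main observation is that a better choice of $1$-form makes all this
additional theory unnecessary. The line through two points $p,q\in C$ meets $C$
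in $d-2$ further points. Through each of these we draw another line.
The equations of these lines define a $1$-form whose only poles are simple ones
at $p$ and~$q$. By Stokes's theorem, a component of $C$ cannot contain just one
of the poles, which proves~(i). Each of the $d-2$ auxiliary lines contributes
$d-1$ zeros, which gives~(ii) and accounts for both factors in the formula.

The proof works on the given curve, and nothing has to be deformed or put in
general position. The global results it uses are the fundamental theorem of
algebra, Stokes's theorem, the Poincar\'e--Hopf theorem and the classification
of surfaces. The $1$-form itself is not new. It is the classical differential of
the third kind, whose construction from a chord and a curve of degree $d-2$
goes back at least to Clebsch and Gordan~\cite{clgo66}. The simplification lies
in noticing that this construction does not presuppose connectedness, and so
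can be used to prove it together with the genus formula. We know of no
reference for this use.

The paper is arranged as follows. Section~\ref{section:curves} contains two
elementary lemmas, from which we deduce the degree--genus formula in
Section~\ref{section:dg}. Section~\ref{section:hopf} is independent of
this proof. It treats the other main result of~\cite{agz}, the classification of
surfaces of section, with an explicit model in place of the Seifert invariants
and handle constructions used there.

\section{Lines and $1$-forms}
\label{section:curves}
Let $C=\{F=0\}$ be non-singular of degree $d\geq 2$. A \emph{local lift} at
$p\in C$ is a holomorphic map $t\mapsto z(t)\in\C^3\setminus\{0\}$ such that
$t\mapsto[z(t)]$ is the inverse of a chart of $C$ centred at~$p$.
If $R$ is a quotient of products of non-zero linear forms on~$\C^3$, we write
$\ord_pR$ for the order of $R(z(t))$ at $t=0$. This does not depend on the
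local lift.

\subsection{Intersections with a line}

\begin{lem}
\label{lem:line}
For any line $L=\{\ell=0\}$ we have $\sum_{p\in C}\ord_p\ell=d$. If
$p\in C\cap L$ and $L$ is not the tangent to $C$ at~$p$, then $\ord_p\ell=1$.
\end{lem}

\begin{proof}
If $F$ vanished on~$L$, we could write $F=\ell G$ with $\deg G\geq 1$, and a
zero of $G$ on $L$ would be a singular point of~$C$. So $F|_L$ has $d$ zeros,
counted with multiplicity. We check that the multiplicity at $p\in C\cap L$ is
$\ord_p\ell$.

Choose affine coordinates $x,y$ centred at $p$ with $L=\{y=0\}$, and let
$f(x,y)$ be the affine form of~$F$. We have to compare the order of $f(x,0)$
with that of~$y|_C$. If $L$ is not the tangent, then $f_x(0,0)\neq 0$, so $y$
is a local coordinate on $C$ and both orders are~$1$. Otherwise
$f_y(0,0)\neq 0$, so $C$ is locally a graph $y=h(x)$, and $f=u\cdot(y-h(x))$
with $u(0,0)\neq 0$. Then both orders equal that of~$h$.
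\end{proof}

\subsection{Meromorphic $1$-forms}
The next lemma is the familiar homogeneous version of the form $\rmd x/f_y$.

\begin{lem}
\label{lem:form}
If $R$ as above has degree $d-3$, there is a meromorphic $1$-form $\eta$ on
$C$ with $\ord_p\eta=\ord_pR$ for all $p\in C$.
\end{lem}

\begin{proof}
For a local lift~$z$, the vectors $z$ and $z'$ are linearly independent.
With the complex bilinear dot and cross products on $\C^3$ we have
$\nabla F(z)\cdot z=0$ by Euler's identity, and $\nabla F(z)\cdot z'=0$ by the
chain rule. Hence
\[ z\times z'=a(t)\,\nabla F(z) \]
for a holomorphic function $a$ without zeros. Set $\eta=R(z)\,a(t)\,\rmd t$.
By the chain rule, this does not depend on the coordinate~$t$. Replacing $z$ by
$\lambda(t)z$ multiplies $z\times z'$ by $\lambda^2$ and $\nabla F(z)$ by
$\lambda^{d-1}$. So $a$ is multiplied by $\lambda^{3-d}$, while $R(z)$ is
multiplied by $\lambda^{d-3}$. Thus $\eta$ is defined on all of~$C$.
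\end{proof}

\section{The degree--genus formula}
\label{section:dg}
Recall the Poincar\'e--Hopf theorem~\cite[\S6]{miln65}: for a smooth vector
field with isolated zeros on a closed surface, the sum of the indices equals
the Euler characteristic.

\begin{thm}
\label{thm:dg}
Every non-singular curve $C\subset\CP^2$ of degree $d$ is a closed, connected,
orientable surface of genus $(d-1)(d-2)/2$.
\end{thm}

\begin{proof}
A line is a $2$-sphere, so let $d\geq 2$. Take any two distinct points
$p,q\in C$, and let $L=\{\ell=0\}$ be the line through them. By
Lemma~\ref{lem:line} we can list the zeros of $\ell$ on~$C$, repeated according
to their orders, as
\[ p,\ q,\ r_1,\ldots,r_{d-2}. \]
For each $j$ choose a line $L_j=\{\ell_j=0\}\neq L$ through~$r_j$. Let $\eta$
be the $1$-form that Lemma~\ref{lem:form} associates with
\[ R=\frac{\ell_1\cdots\ell_{d-2}}{\ell}. \]

\emph{The poles.}
The factor $\ell_j$ cancels the zero $r_j$ of the denominator. So $\eta$ has at
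worst simple poles at $p$ and~$q$, and no other poles. No further cancellation
occurs at~$p$. Indeed, $L_j$ contains $p$ only if $r_j=p$. In that case $L$ is
the tangent at~$p$, hence $L_j$ is not, and $\ord_p\ell_j=1$. The same
applies to~$q$. Thus $\eta$ has exactly two poles, $p$ and~$q$, both simple.

Suppose the component $C_0$ of $p$ did not contain~$q$. For a small open disc
$D$ about~$p$, the form $\eta$ would be holomorphic, and hence closed, on the
compact surface $C_0\setminus D$. Stokes's theorem would give
$\int_{\partial D}\eta=0$, whereas a simple pole has non-zero residue.
Since $p$ and $q$ were arbitrary, $C$ is connected.

\emph{The zeros.}
Each $\ell_j$ has $d$ zeros on~$C$, of which one has been cancelled. So $\eta$
has $(d-2)(d-1)$ zeros, counted with multiplicity.

Away from the zeros and poles, define a vector field $X$ on $C$ by
$\eta(X)=1$. In a local coordinate with $\eta=c(t)\,\rmd t$, this means
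$X=1/c$. At $p$ and~$q$, the field extends with zeros of index~$1$.
Rescale $X$ by a positive function that equals $|c|^2$ near each zero of~$\eta$,
and $1$ near $p$ and~$q$. Near a zero of order $n$ the field becomes
$\overline{c}$, so it extends smoothly with index~$-n$. By Poincar\'e--Hopf,
\[ 2-2g=\chi(C)=2-(d-2)(d-1).\qedhere \]
\end{proof}

\begin{ex}
On the cubic $y^2=x^3+1$ take $p,q=(0,\pm 1)$. Then $L=\{x=0\}$, and $r_1$ is
the point at infinity. With $L_1=\{x=2\}$ we get, up to a constant factor,
\[ \eta=\frac{x-2}{x}\,\frac{\rmd x}{y}. \]
The vector field has one source and one sink, at $(0,\pm 1)$, and two saddles,
at $(2,\pm 3)$, like the gradient of the usual height function on a torus.
\end{ex}

\section{Surfaces of section for the Hopf flow}
\label{section:hopf}
The orbits of the Hopf flow $x\mapsto\rme^{\rmi t}x$ on $S^3\subset\C^2$ are
the fibres of the Hopf fibration $\pi\colon S^3\to S^2$. After a unitary
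transformation, any given fibre is the circle $\{w=0\}$ in the coordinates
\[ (w,t)\longmapsto\rme^{\rmi t}\bigl(w,\sqrt{1-|w|^2}\bigr),\qquad
w=r\rme^{\rmi\varphi},\quad r<1,\quad t\in\R/2\pi\Z. \]
Here the flow is that of~$\partial_t$, and the standard contact form is
$\alpha=\rmd t+r^2\,\rmd\varphi$. So $\alpha$ has integral $2\pi$ over each
fibre, and $\rmd\alpha$ is the pull-back of an area form on $S^2$ of total
area~$2\pi$.

\subsection{$d$-Sections near the boundary}
We use the terminology of~\cite{agz}.

\begin{defn}
For $d\geq 1$, a \emph{$d$-section} is a smoothly embedded compact surface
$\Sigma\subset S^3$ whose boundary is a union of fibres, and whose interior
meets each remaining fibre transversely in $d$ points. It is oriented
by~$\rmd\alpha$. A boundary fibre has \emph{sign} $\varepsilon=1$ if its
boundary orientation is that of the flow, and $\varepsilon=-1$ otherwise. If all
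signs are~$1$, then $\Sigma$ is called \emph{positive}.
\end{defn}

\begin{lem}
\label{lem:boundary}
In a small neighbourhood $\{r\leq\delta\}$ of a boundary fibre of
sign~$\varepsilon$, a $d$-section is given by $\varphi=\phi(r,t)$, where
$\phi\colon[0,\delta]\times\R\to\R$ is smooth and
\begin{equation}
\label{eqn:phi}
\varepsilon\,\partial_t\phi<0\ \text{ for } r>0,\qquad
\phi(r,t+2\pi)=\phi(r,t)-2\pi\varepsilon d.
\end{equation}
\end{lem}

\begin{proof}
Since $t$ is a coordinate along the boundary fibre, this fibre has a collar in
$\Sigma$ of the form $(s,t)\mapsto(s\,v(s,t),t)$, with $v$ smooth and nowhere
zero. Replace the parameter $s$ by $r=s|v|$, and set $\phi=\arg v$. On $\Sigma$
we have $\rmd\alpha=2r\,\partial_t\phi\,\rmd r\wedge\rmd t$, which is non-zero
for $r>0$ by transversality. As $-\partial_r$ points out of~$\Sigma$, the sign of
$\partial_t\phi$ is~$-\varepsilon$. The second condition then says that nearby
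fibres meet $\Sigma$ in $d$ points.
\end{proof}

\subsection{The models}
Given $d\geq 1$ and $n\geq 0$, choose $d+2n$ pairwise non-proportional, non-zero
linear forms $\ell_j$ on~$\C^2$, and set
\[ f=\ell_1\cdots\ell_{d+n}\,\overline{\ell}_{d+n+1}\cdots
\overline{\ell}_{d+2n},\qquad
\Sigma_f=\bigl\{x\in S^3\colon f(x)\in[0,\infty)\bigr\}. \]
For $n=0$ this is the closure of a Milnor fibre~\cite{miln68}. We have
\begin{equation}
\label{eqn:equivariant}
f(\rme^{\rmi t}x)=\rme^{\rmi td}f(x),
\end{equation}
so away from $\{f=0\}$ the set $\Sigma_f$ is a surface meeting each fibre
transversely in $d$ points. Near the fibre $\{\ell_j=0\}$ we can write
\begin{equation}
\label{eqn:local}
f=r\,\rme^{\rmi(\varepsilon\varphi+td)}\,b(w),
\end{equation}
with $b$ smooth and nowhere zero. Here $\varepsilon=1$ for $j\leq d+n$, and
$\varepsilon=-1$ otherwise. For small $r\geq 0$, the implicit function theorem
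solves $\varepsilon\varphi+td+\arg b(r\rme^{\rmi\varphi})=0$ in the form
$\varphi=\phi(r,t)$, with $\phi$ as in~\eqref{eqn:phi}. Hence $\Sigma_f$ is a
$d$-section with $d+n$ positive and $n$ negative boundary fibres.

\subsection{The classification}
The case $n=0$ of the next theorem is \cite[Theorem~4.1]{agz}. For arbitrary
signs, uniqueness is stated by Albach and Geiges~\cite{alge}, and the Euler
characteristic is computed by Dehornoy and Rechtman~\cite{dere}. The covering
argument for the genus and the idea of spacing the sheets evenly are taken
from \cite[Section~3]{agz}. What shortens the proof is the comparison
with $f$ in step~(iii).

\begin{thm}
\label{thm:sections}
For any $d\geq 1$ and $n\geq 0$, the $d$-sections with $n$ negative boundary
fibres form a single isotopy class, that of~$\Sigma_f$. They are connected and
orientable, with $d+2n$ boundary components and genus $(d-1)(d+2n-2)/2$.
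\end{thm}

\begin{proof}
Let $\Sigma$ be a $d$-section with $m$ positive and $n$ negative boundary
fibres. Then $m=d+n$, since
\[ 2\pi d=\int_\Sigma\rmd\alpha=\int_{\partial\Sigma}\alpha=2\pi(m-n). \]
The map $\pi$ makes $\Int(\Sigma)$ a $d$-fold covering of a sphere with
$k=d+2n$ punctures. By Lemma~\ref{lem:boundary}, the preimage of a small disc
about a puncture is connected, and therefore so is~$\Sigma$. The genus
follows from $2-2g-k=\chi(\Sigma)=d(2-k)$.

Any isotopy of $S^2$ lifts, along $\ker\alpha$, to an isotopy of $S^3$ commuting
with the flow. So we may assume that $\Sigma$ and $\Sigma_f$ have the same
boundary fibres, with the same signs. We now deform $\Sigma$ to $\Sigma_f$
through $d$-sections.

(i) The conditions \eqref{eqn:phi} are preserved under convex combinations with
coefficients depending on~$r$. Interpolating with a cut-off function of~$r$,
we may thus arrange that $\phi=-\varepsilon td$ near each boundary fibre.

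(ii) In a local trivialisation of $\pi$ away from the boundary fibres, the sheets
of $\Sigma$ are the graphs of smooth functions $t_j$, $j\in\Z$, with
$t_j<t_{j+1}$ and $t_{j+d}=t_j+2\pi$. For $s\in[0,1]$, replace $t_j$ by
\[ (1-s)\,t_j+\frac{s}{d}\sum_{\nu=0}^{d-1}
\Bigl(t_{j+\nu}-\frac{2\pi\nu}{d}\Bigr). \]
This preserves both conditions on the~$t_j$, and it is independent of the
trivialisation and of where the numbering starts. Evenly spaced sheets do not
move, so by (i) we obtain an isotopy that is stationary near~$\partial\Sigma$.
For $s=1$, consecutive sheets are $2\pi/d$ apart.

(iii) By \eqref{eqn:equivariant}, the function $f/|f|$ now takes the same value
at the $d$ points of $\Sigma$ in any non-boundary fibre. It therefore defines a
smooth map $u$ from the punctured sphere to~$S^1$. Near a puncture we have
$u=b/|b|$ by (i) and~\eqref{eqn:local}, so $u$ extends smoothly to~$S^2$. As
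$S^2$ is simply connected, $u=\rme^{\rmi h}$ for a smooth function
$h\colon S^2\to\R$. The isotopy
\[ x\longmapsto\rme^{-\rmi s\,h(\pi(x))/d}\,x,\qquad s\in[0,1], \]
of $S^3$ preserves every fibre. In each non-boundary fibre it takes the $d$
points of $\Sigma$ to the $d$ points where $f>0$. So it carries $\Sigma$
to~$\Sigma_f$.
\end{proof}

\begin{rem}
The $1$-sections of the induced flow on the lens space $L(d,1)=S^3/\Z_d$ are the
quotients of the $\Z_d$-invariant $d$-sections in~$S^3$. For such a $d$-section
we have $\phi(r,t+2\pi/d)=\phi(r,t)-2\pi\varepsilon$, and all the isotopies above
preserve the invariance. Hence every $1$-section in $L(d,1)$ is isotopic to one
of the genus zero surfaces $\Sigma_f/\Z_d$. This recovers
\cite[Proposition~3.1]{agz}.
\end{rem}

\end{document}
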